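# Positivity and existence of extremal quasimodular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaneko and Koike conjectured that extremal quasimodular forms of depth at most 4 have positive Fourier coefficients. This was known in depth 1. We prove it in depths 2 and 3, and in depth 4 for all sufficiently large weights. We also prove their existence and uniqueness conjecture in depth 5 for weights congruent to 2 modulo 4.

## 1. Introduction

Write $P,Q,R=E_2,E_4,E_6$, $J=Q^3/\Delta$, $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. Let $QM_w^{\le r}=\bigoplus_{l\le r}P^lM_{w-2l}$, and let $\delta_r(w)$ be its dimension. A form of weight $w$ and depth $r$ is *extremal* if its order at $q=0$ is $\delta_r(w)-1$.

For $r\le4$, Pellarin [P] proved that no nonzero element of $QM_w^{\le r}$ has larger order. So there is a unique
$$X_{w,r}=q^{\delta_r(w)-1}+\cdots\in QM_w^{\le r}.$$
For $1\le r\le4$ its order is $\lfloor (r+1)w/12\rfloor$, except that it is one less when $r=4$ and $w\equiv10\pmod{12}$.

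Call a series *positive* if all its coefficients from the leading one onwards are strictly positive. Kaneko and Koike [KK] conjectured that $X_{w,r}$ is positive for $1\le r\le4$ and $w>2$. They also asked whether extremal forms exist, and are unique, in every depth.

**Previous results.**

- Grabner [G2] proved that each $X_{w,r}$ with $w>2$ has only finitely many nonpositive coefficients. Using explicit bounds and a computer, he verified the positivity conjecture for $w\le200$.
- Lee [L1] proved the conjecture in depth 1. In 2026 he proved the weaker statement $X_{w,2}(it)>0$ for $t>0$ in depth 2 [L2].
- In depth 5, Pellarin's bound allows order $\delta_5(w)$. Existence and uniqueness were open for $r\ge5$; see [Na].

**New results.**

**Theorem A.** *The positivity conjecture holds in depths 2 and 3.*

**Theorem B.** *The form $X_{w,4}$ is positive for all sufficiently large even $w$.*

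With [G2] and [L1], it follows that *at most finitely many coefficients in total*, over all weights and depths, can violate the positivity conjecture. Any such coefficient has $r=4$ and $w>200$. The threshold in Theorem B is not made explicit, so I do not exclude these finitely many exceptions.

**Theorem C.** *For every $w\ge10$ with $w\equiv2\pmod4$, there is a unique normalized extremal form of weight $w$ and depth 5.*

The starting point is the idea of Lin and Yang [LY]: the modular translates of a quasimodular form have a modular Wronskian, and therefore solve a modular differential equation. For Theorem A, we add multiples of this equation to a weight-raising operator until its convolution kernel becomes positive. For Theorem B, we study the equation as the weight tends to infinity, and use the Wronskian again to get a lower bound. A zero count needed there also proves Theorem C.

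## 2. The differential equation

Fix $r$ and put $k=w-r$. Let $\partial=12D-kP$ in weight $k$, with the weight raised by 2 at each iteration. A *modular operator of degree $2i$* is a sum $\sum_j m_j\partial^j$ with $m_j\in M_{2i-2j}$. It intertwines the slash actions of weights $k$ and $k+2i$, and maps $QM_w^{\le r}$ into $QM_{w+2i}^{\le r}$ [KK, Prop. 3.3]. If $2i\le10$, it is determined by its indicial polynomial at $q=0$, since there are no cusp forms of weight below 12.

For $f=\sum a_nq^n$ and $(c_2,c_4,c_6)=(-24,240,-504)$, define $B_{s,j}$ by
$$[q^n]B_{s,j}f=n^j\Big(a_n+c_s\sum_{d\ge1}\sigma_{s-1}(d)\,{}_2F_1(-j,k+s+j-1;s;d/n)\,a_{n-d}\Big).$$
For $s=4,6$ this is a multiple of the Rankin–Cohen bracket $[E_s,f]_j$, rewritten by Pfaff's transformation. It is therefore a modular operator. So is the operator of [KK],
$$\Theta_j=D^{j+1}-\tfrac{(j+1)(k+j)}{12}B_{2,j}.$$
Put $L_j(s)=(j+1)\,{}_2F_1(-j,k+j+1;2;s)$.

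Write $f\in QM_w^{\le r}$ as $\Phi(P)$, where $\Phi$ is a polynomial with modular coefficients. Set
$$\Phi(P+X)=\sum_l g_lX^l,\qquad \varpi=\frac6{\pi i},\qquad u_x=P+\frac{\varpi}{\tau-x},\qquad u_\infty=P.$$

The following lemma is essentially known [KK, G1]. We give the Wronskian proof.

**Lemma 1.** *Let $1\le r\le4$, let $\nu=(r+1)w/12$ be a positive integer, and let $f=X_{w,r}$. The span $V$ of the functions $(\tau-x)^r\Phi(u_x)$, $x\in\mathbb C$, has Wronskian a nonzero multiple of $\Delta^\nu$. Moreover $g_1(\infty)\ne0$ and $\Theta_rV=0$. In particular,*
$$(n-\nu)a_n+2w\sum_{d\ge1}\sigma_1(d)L_r(d/n)\,a_{n-d}=0.\tag{1}$$

*Proof.* The space $V$ has dimension $r+1$ and contains $f$ and $r\tau f+\varpi g_1$. The weight $k$ action on $V$ is $\mathrm{Sym}^r$. Hence the Wronskian is a nonzero modular form of weight $12\nu$ and order at least $\nu$, so it is a multiple of $\Delta^\nu$. If $g_1(\infty)=0$, its order would be larger.

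Every maximal minor formed from Serre derivatives of a basis of $V$ is likewise divisible by $\Delta^\nu$. So $V$ is the kernel of a monic modular operator of degree $2r+2\le10$. Its exponents are nonnegative, have sum $\nu$, and include $\nu$. Its indicial polynomial is thus proportional to $n^r(n-\nu)$, which is that of $\Theta_r$. ∎

For $r=2,3$, the form $\partial f$ is a positive multiple of $X_{w+2,r}$, and its coefficients are $(12n-k)a_n+24k\sum\sigma_1(d)a_{n-d}$. So, as observed in [L1],
$$X_{w,r}\text{ positive}\ \Longrightarrow\ X_{w+2,r}\text{ positive}.\tag{2}$$

Below, $\sigma_j$ without an argument means $\sigma_j(d)$. The multiplicative function $\sigma_3/(d\sigma_1)$ increases along the powers of each prime. It equals $p-1+1/p$ at a prime $p$ and $73/28$ at 4. Hence it is always at least 1, and at least $7/3$ for $d\ge3$. Checking prime powers also gives $\sigma_1(d)\le1.28\,d^{5/4}$.

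The raising operators in the next two sections are, up to scaling, those of [KK, G1].

## 3. Depth 2

Let $w=4\nu$, and suppose that $f=X_{w,2}$ is positive. This holds for $X_{4,2}=\sum n\sigma_1(n)q^n$. Put
$$\sum b_nq^n=\tfrac{w(w+2)}{48}Qf-\Theta_1f\in QM_{w+4}^{\le2}.$$
The coefficient of $a_n$ in $b_n$ is $-(n-\nu)(n+\frac{w+2}{12})$, so $b_\nu=0$. For $n>\nu$, eliminating $a_n$ by (1) gives $b_n=\sum_{d\ge1} K_da_{n-d}$ with
$$K_d=5w(w+2)\sigma_3-2(w-1)(2n-wd)\sigma_1+2w\big(n+\tfrac{w+2}{12}\big)\sigma_1L_2(d/n).$$
We have $n\le n+\frac{w+2}{12}\le\frac43n$, $\sigma_3\ge d\sigma_1$, and
$$L_2(s)=3-3(w+1)s+\tfrac12(w+1)(w+2)s^2\ge\tfrac52-2(w+1)s.$$
Therefore
$$K_d\ge\sigma_1\big((w+4)n+\tfrac13w(5w+8)d\big)>0.$$
Thus $X_{w+4,2}$ is positive. With (2), this proves Theorem A in depth 2.

## 4. Depth 3

By Grabner's verification for $w\le200$ and by (2), it suffices to prove the following. If $w=3\nu\ge198$ is divisible by 6 and $f=X_{w,3}$ is positive, then $X_{w+4,3}$ and $X_{w+6,3}$ are positive.

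### 4.1. Weight $w+4$

Put $\sum b_nq^n=\frac{w(w+2)}{18}Qf-\Theta_1f$. The coefficient of $a_n$ in $b_n$ is $-(n-\nu)(n+\frac{w+2}6)$.

Comparing indicial polynomials gives $\frac1{12}\partial\Theta_3=\Theta_4+\frac{w(w+5)}{36}B_{4,3}$. Hence, with $s=d/n$,
$$(n-\nu)\big(n-\tfrac{w+5}{12}\big)a_n+\sum_{d\ge1}\Big(2(w+1)n\sigma_1L_4(s)+\tfrac{20}3w(w+5)\sigma_3\,{}_2F_1(-3,w+3;4;s)\Big)a_{n-d}=0.\tag{3}$$
Let $h=2(w+2)/(w+5)$. Add $(1+h)n$ times (1) to $b_n$, and subtract $h$ times (3). The term $a_n$ cancels, and the coefficient of $a_{n-d}$ becomes
$$(w+2)(w+3)\,s\,\big(6n\sigma_1+w\sigma_3A-(w+1)d\sigma_1B\big).$$
Here, with $u=(w+4)s$,
$$A=10-2u+\tfrac{w+5}{9(w+4)}u^2\ge10-2u+\tfrac{u^2}9>0,$$
$$B=8-\tfrac{7w+16}{3(w+4)}u+\tfrac{w+2}{6(w+4)}u^2\le8-2.31u+\tfrac{u^2}6.$$
Let $\rho=w\sigma_3/((w+1)d\sigma_1)$. It suffices to show $\rho A>B$ when $n-d\ge\nu$.

- If $d\ge3$, then $\rho\ge2.32$ and $\rho A-B\ge15.2-2.33u+0.091u^2>0$.
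- If $d\le2$, then $u\le6$ and $\rho\ge0.99$, so $\rho A-B\ge1.9+0.33u-0.057u^2>0$.

Thus $b_\nu=0$ and $b_n>0$ for $n>\nu$, so $X_{w+4,3}$ is positive.

### 4.2. Weight $w+6$

Put
$$\varepsilon=\tfrac1{w+3}<\tfrac1{200},\quad \alpha=1-2\varepsilon,\quad \beta=(1-\varepsilon)\alpha,\quad c=1-3\varepsilon,\quad \gamma=\tfrac{1-\varepsilon^2}{7-3\varepsilon^2},$$
$$\sum b_nq^n=\varepsilon^3\Theta_2f-\tfrac{\varepsilon(c-\gamma)}{36}B_{4,1}f-\tfrac{\gamma c}{108}Rf\in QM_{w+6}^{\le3}.$$
With $x=n\varepsilon$ and $p=x^2+\frac x{12}+\frac\gamma{36}$, we have $b_n=(x-\frac c3)p\,a_n+\sum_{d\ge1} K_da_{n-d}$, where
$$K_d=(1-4\varepsilon)\sigma_1(6x^2-6cdx+c\alpha d^2)-\tfrac{20}3(c-\gamma)\sigma_3\big(x-\tfrac{\alpha d}4\big)+\tfrac{14}3\gamma c\,\sigma_5.$$
In particular,
$$K_d\ge\sigma_1(5.88x^2-6dx+0.955d^2)-\sigma_3(5.72x-1.38d)+0.656\sigma_5.\tag{4}$$

Let $x_j=x-j\varepsilon$ and $\xi_j=(n-j-\nu)/w$. Equation (1) at index $n-j$ reads
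$$\xi_ja_{n-j}-2\sum_{i\ge1}\sigma_1(i)\,\ell(i/x_j)\,a_{n-j-i}=0,\tag{$R_j$}$$
where $\ell(u)=\beta\phi(u)+6\alpha\varepsilon u-4$ and $\phi(u)=u(u-6)^2/6$. For $u\ge0$ this cubic satisfies
$$0.985\phi-4\le\ell\le\phi+0.03u-4,\qquad \ell\le1.6+(u-4)_+^3/6.$$
Also $\ell\le\phi-4$ on $[0,2.5]$, $\ell\le4/3$ on $[0,3]$, and $\ell\le1.6$ on $[0,8]$.

Eliminating $a_n$ by $(R_0)$ gives $b_n=\sum\widetilde K_da_{n-d}$, with $\widetilde K_d=K_d+2cp\,\sigma_1\ell(d/x)$. Explicitly,
$$\widetilde K_1=-2x^2-\tfrac43(c-5\gamma)x-\tfrac{c\alpha}3+\tfrac{40\gamma c}9-\tfrac{5\gamma\alpha}3+\tfrac{c\alpha\gamma}{3x}+\tfrac{c\beta(1-4\gamma)}{36x^2}+\tfrac{c\beta\gamma}{108x^3},$$
$$\widetilde K_2=-6x^2-(26c-60\gamma)x+\gamma\big(\tfrac{460}3c-30\alpha\big)+\tfrac{c(4\beta+2\alpha\gamma)}x+\tfrac{2c\beta(1-2\gamma)}{3x^2}+\tfrac{2c\beta\gamma}{9x^3}.$$
We have $\widetilde K_1(1/3)=\frac34\alpha\big(\gamma(7-3\varepsilon^2)-1+\varepsilon^2\big)=0$. So $b_\nu=b_{\nu+1}=0$, and it remains to prove $b_n>0$ for $n\ge\nu+2$.

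Each nonconstant term of $\widetilde K_1$ decreases in $x$, and its coefficient is largest in absolute value at $\varepsilon=0$. Hence, for $x\ge1/3$,
$$\widetilde K_1\ge-\big(x-\tfrac13\big)\Big(2x+\tfrac{22}{21}+\tfrac2{7x}+\tfrac1{21x^2}+\tfrac1{252x^3}\Big).\tag{5}$$
The last factor is convex. It is below $3.2$ on $[1/3,0.55]$ and below $3.4$ on $[1/3,1]$. Also,
$$\widetilde K_2\ge-6x^2-17.5x+17.3+4.1/x+0.46/x^2.\tag{6}$$
For $x\le1$ and $d\ge3$, the right side of (4) decreases in $x$, and $\widetilde K_d\ge K_d-8p\sigma_1$. This gives
$$\widetilde K_3\ge66,\qquad \widetilde K_4\ge590,\qquad \widetilde K_d\ge0.656d^5\quad(d\ge5),\tag{7}$$
and $\widetilde K_4\ge870$ when $x\le0.55$.

Now add $\mu_1(R_1)+\mu_2(R_2)$ to one of the two expressions for $b_n$, as follows.

| Range | Starting kernel $K'$ | $\mu_1$ | $\mu_2$ |
|---|---|---|---|
| $x\le0.55$ | $\widetilde K$ | $3.2$ | $-20$ |
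| $0.55\le x\le1$ | $\widetilde K$ | $3.4$ | $20(x-0.55)$ |
| $x\ge1$ | $K$ | $4.5$ | $22x_2^2$ |

The coefficient of $a_n$ is nonnegative. The coefficient $C_d$ of $a_{n-d}$ is given by
$$C_1=K_1'+\mu_1\xi_1,\qquad C_2=K_2'-2\mu_1\ell(1/x_1)+\mu_2\xi_2,\qquad C_d=K_d'-S_d\quad(d\ge3),$$
$$S_d=2\mu_1\sigma_1(i)\ell(u)+2\mu_2\sigma_1(i-1)\ell(u'),\qquad i=d-1,\quad u=\frac i{x_1},\quad u'=\frac{i-1}{x_2}.$$
We show that $C_d>0$ whenever $n-d\ge\nu$. Note that $x_1\ge1/3$, that $x_2\ge1/3$ if $d\ge3$, and that $\xi_1\ge x-1/3$. In the first two ranges, $C_1>0$ follows from (5).

**First range.** By (6), $C_2\ge14.8-6.4\cdot\frac43-20\cdot0.22>0$.

For $d=3$ we have $u\le6$ and $u'\in[1.8,3]$, so $\ell(u')\ge0$ and $S_3\le31$. For $d=4$ we have $u\le9$, so $\ell(u)\le9.8$ and $S_4\le251+480<870$.

Let $d\ge5$. Since $u'\ge u-3$, the bounds on $\ell$ give
$$\ell(u)\le3\ell(u')+41,\qquad\text{and}\qquad \ell(u)\le2\ell(u')\ \text{ if }u\ge21.$$
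To check these, use $\ell(u')\ge-4$ for $u\le9$ and $\ell(u')\ge0.985\phi(u-3)-4$ for $u\ge9$.

- If $\sigma_1(i)\le2\sigma_1(i-1)$, then $S_d\le186\sigma_1(i)+160\sigma_1(i-1)$. This is $1942$ for $d=5$ and at most $443i^{5/4}$ for $d\ge6$.
- Otherwise $\sigma_1(i)>2i$, so $i\ge12$ and $21\le u\le3i$. Then $S_d\le4.5i^4(8.2i^{1/4}-20)_+\le4.5i^5/8$.

In both cases (7) gives $C_d>0$.

**Second range.** The function $\phi$ is concave on $[0,4]$, and its tangent at $1.4$ gives $-2\ell(1/x_1)\ge1.98-2.8/x$. With (6) and $\xi_2\ge x-0.34$, we get
$$xC_2\ge14x^3-35.3x^2+27.7x-5.5.$$
This cubic is positive at $0.55$ and at $1$, and has no local minimum between them.

Next, $S_3\le62$ and $S_4\le130$. For $d\ge5$, use $\mu_1+\mu_2\le12.4$ and $(\mu_1+\mu_2)/x_2^3\le21.7$ to obtain
$$S_d\le50.8\,i^{5/4}+9.26\,i^{5/4}(i-2.16)^3\le(0.093+0.556)d^5.$$
Here $i^{5/4}(i-2.16)^3/(i+1)^5$ has its maximum near $i=16$, where it is below $0.06$. Again (7) gives $C_d>0$.

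**Third range.** By (4), $C_1\ge5.88x^2-7.22x+1.49>0$. Since $\ell(1/x_1)\le0.18$,
$$C_2\ge17.64x^2-87.48x+56.24+22(x-0.01)^2(x-0.34)\ge0.6-1.9(x-1)+75(x-1)^2>0.$$
For $d\ge3$, put $X=x_2\ge0.99$. Then (4) gives
$$K_d\ge k_d(X):=\sigma_1(5.88X^2-6dX+0.93d^2)-\sigma_3(5.72X-1.36d)+0.656\sigma_5.$$

If $X<i/8$, then $i\ge8$ and $k_d(X)\ge0.656d^5$, while
$$S_d\le4.1(4.5+0.344i^2)i^{5/4}+11.5\,i^{5/4}(i-3.96)^3\le(0.03+0.51)d^5.$$

Suppose that $X\ge i/8$, so $u,u'\le8$. Put $e=d-2$ and $X_0=0.7e$. On $[0,2.5]$,
$$4-\phi(u)-\big(\tfrac{43}{12}-5u+\tfrac54u^2\big)=\tfrac16(u-1)^2(2.5-u)\ge0.$$
Together with $\ell\le1.6$ on $[2.5,8]$, this gives $-X^2\ell(e/X)\ge3.5(X-X_0)_+^2-e^2/2$. Hence
$$C_d\ge k_d(X)+\sigma_1(e)\big(154(X-X_0)_+^2-22e^2\big)-14.4\sigma_1(d-1).\tag{8}$$
For $3\le d\le8$ we have $k_d'(X_0)<0$. The minimum of (8) is then $k_d(X_0)-U-U'$, where
$$U=\frac{k_d'(X_0)^2}{4(154\sigma_1(e)+5.88\sigma_1(d))},\qquad U'=22e^2\sigma_1(e)+14.4\sigma_1(d-1).$$

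| $d$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $k_d(X_0)\ge$ | 156 | 455 | 1310 | 3047 | 7178 | 13924 |
| $U\le$ | 56 | 110 | 218 | 476 | 1004 | 1428 |
| $U'\le$ | 66 | 322 | 893 | 2551 | 3473 | 9620 |

All six minima are positive. For $d\ge9$, use $\sigma_3\le1.21d^3$, $\sigma_1(e)\ge d-1$ and
$$k_d(X)\ge0.656d^5-0.61d^2\sigma_1-\sigma_3\big(2.65d-8+5.72(X-X_0)_+\big).$$
Completing the square in (8) gives
$$\frac{C_d}{d^5}\ge0.656-\frac{1.21(2.65d-8)}{d^2}-\frac{0.078d}{d-1}-\frac{28.2(d-2)^{13/4}}{d^5}-\frac{1.28(0.61d^2+14.4)}{d^{15/4}}.$$
The right side increases for $d\ge9$ and exceeds $0.04$ at $d=9$. This completes the proof of Theorem A. ∎

## 5. A zero count, and depth 5

The argument of this section adapts the classical proof of normality for Nikishin systems [NS].

Let $\Omega=\{0<\Re\tau<\frac12,\ |\tau|>1\}$. Call its open sides $I$ (on the imaginary axis), $A$ (on the unit circle) and $B$ (on $\Re\tau=\frac12$). The reflections in these sides act on cusps by $x\mapsto-x$, $1/x$ and $1-x$.

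Let $f=\Phi(P)$ have real coefficients, weight $w$ and exact depth $s\le5$. Put $(x_0,\dots,x_4)=(\infty,0,1,-1,2)$. Let $F_j$ be the divided difference $\Phi[u_{x_0},\dots,u_{x_j}]$, and let $F_5$ be the coefficient of $P^5$. For $j\le s$, the function $F_j$ is holomorphic, bounded on $\Omega$ and not identically zero. The last one, $F_s$, is modular. Set
$$(\Gamma_0,\dots,\Gamma_4)=(A,\ B,\ I,\ B,\ I\cup\{i\}\cup A).$$

Reflection in a side outside $\Gamma_j$ preserves the set $\{x_0,\dots,x_j\}$. Reflection in a side of $\Gamma_j$ changes this set by replacing $x_j$ with one new cusp $x_j'$. For $j\le3$ we have $x_j'=x_{j+1}$. For $j=4$ we have $x_4'=-2$ on $I$ and $x_4'=1/2$ on $A$.

Let $M$ be a meromorphic modular form of weight $2-w+2j$ with real coefficients. The differentials $u_x\,d\tau$ satisfy $u_{\gamma x}(\gamma\tau)\,d(\gamma\tau)=u_x(\tau)\,d\tau$. Reflection therefore shows that $\Re(F_jM\,d\tau)=0$ on the sides outside $\Gamma_j$, while on $\Gamma_j$
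$$2\Re(F_jM\,d\tau)=F_{j+1}M\,(u_{x_j}-u_{x_j'})\,d\tau.\tag{9}$$
On $\Gamma_j$, the function $F_{j+1}M$ is real, and $(u_{x_j}-u_{x_j'})d\tau$ is real of constant sign. For $j=4$ this differential equals
$$-\frac{24\,dy}{\pi(y^2+4)}\ \text{ at }\tau=iy,\qquad \frac{9\,d\vartheta}{\pi(2\cos\vartheta-5/2)}\ \text{ at }\tau=e^{i\vartheta},$$
and both are positive for the boundary orientation.

Let $Z_0=\operatorname{ord}f$. For $j\ge1$, let $Z_j$ count the distinct zeros of $F_j$ on the open sides outside $\Gamma_j$ once, and those in $\Omega$ twice. Let $N_j$ be the real polynomial of degree $Z_j$ whose roots are the $J$-values of these zeros and their conjugates. Put $N_0=1$ and $d_j=\dim M_{w-2j}$. Let $E=Q^aR^b$, with $a\le2$ and $b\le1$, have weight $12d_j+2-w+2j$.

For a real polynomial $\Pi$ of degree less than $Z_j-d_j$, take
$$M=E\,\Delta^{-d_j}\,\Pi(J)/N_j(J).$$
Then $F_jM$ is holomorphic on $\overline\Omega$ and is $O(q)$. By Cauchy's theorem, (9) integrates to zero over $\Gamma_j$ for every such $\Pi$. Since $J$ is real and monotone on $\Gamma_j$, we conclude for $j<s$ that
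$$F_{j+1}E\Delta^{-d_j}\ \text{ changes sign at least }Z_j-d_j\text{ times on }\Gamma_j.\tag{10}$$
For $j\le3$ the sets $\Gamma_j$ and $\Gamma_{j+1}$ are disjoint, so $Z_{j+1}\ge Z_j-d_j$.

For $j=s-1$, the function in (10) is a polynomial in $J$ of degree at most $d_s-1$, possibly multiplied by $J$ and by $J-1728$. These factors do not vanish on $\Gamma_j$ when $j\le3$. When $s=5$ and $w\equiv2\pmod4$, the weights of $F_5$ and $E$ are divisible by 4, so the factor $J-1728$ is absent. In these cases $Z_{s-1}-d_{s-1}\le d_s-1$. Summing the inequalities gives
$$\operatorname{ord}f\le d_0+\dots+d_s-1=\delta_s(w)-1,\tag{11}$$
which also holds for $s=0$.

**Proof of Theorem C.** The space $QM_w^{\le5}$ has a real basis, so (11) bounds the order of every nonzero element by $\delta_5(w)-1$. By linear algebra, this order is attained on exactly one line. Since $M_{w-10}\ne0$, (11) shows that the forms on this line have depth exactly 5. ∎

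A zero of $F_1$ in $\Omega\cup I$ would improve (11) by one when $s\ge2$. For $r=4$ we have $f|_kS-\tau^4f=\varpi\tau^3F_1$, where $S\tau=-1/\tau$. Reflecting in $I$ gives the following.

**Lemma 2.** *If $12\mid w$, $w>0$ and $f=X_{w,4}$, then $f|_kS-\tau^4f$ has no zero with $|\Re\tau|<1/2$ and $\Im\tau>1$.*

## 6. Depth 4

Let $w=12M\to\infty$, $k=w-4$, $\nu=5M$ and $f=f_k=X_{w,4}$. Fix $a\in\{0,2,\dots,10\}$ and put $g=X_{w+a,4}$. The letters $c,C$ denote positive constants independent of $k$.

### 6.1. The limiting curve

Write the equation of Lemma 1 in terms of $v=\partial/k$. Its indicial polynomial, made monic, tends to $(v-4)(v+1)^4$. So its coefficients tend to those of
$$T(v)=v^5-10Qv^3-20Rv^2-15Q^2v-4QR.$$
Now treat $v$ as a commuting variable, and put $z=16Q/v^2-1$ and $\zeta=z/(15-z)$. The equation $T=0$ says that $64R(z+81)=v^3(81-190z-15z^2)$. On this curve, define $Y_0=1$, $Y_2=v$ and
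$$\begin{aligned}
Y_4&=16Q-v^2=v^2z, & Y_6&=\tfrac{17v^3-191Qv-324R}{64}=\tfrac{v^3z^2}{z+81},\\
Y_8&=Y_4^2-81vY_6=\tfrac{v^4z^3}{z+81}, & Y_{10}&=vY_8,\\
Y_{12}&=Y_4Y_8-81Y_6^2=\tfrac{v^6z^5}{(z+81)^2}.
\end{aligned}$$
Substitution gives, with $c_0=2^{28}/5^5$,
$$Y_{12}=2^{12}\cdot1728\,\Delta\zeta^4,\qquad J=c_0\,\frac{(\zeta+\frac1{16})^3(\zeta+\frac{27}{32})^2}{\zeta}.\tag{12}$$

Let $\theta=\sum_{n\in\mathbb Z}q^{n^2}$, $H=\sum_{n\text{ odd}}\sigma_1(n)q^n$ and $\lambda=16H/\theta^4$. We use the classical identities
$$Q=\theta^8(1+14\lambda+\lambda^2),\qquad R=\theta^{12}(1+\lambda)(1-34\lambda+\lambda^2),$$
$$D\lambda=\theta^4\lambda(1-\lambda),\qquad 24D\theta/\theta=P+\theta^4(5\lambda-1).$$
For $v=\theta^4(4+(1-\lambda)\chi)$ they give
$$T(v)=\theta^{20}(1-\lambda)^4\big(\chi(\chi+5)^4-\lambda(\chi+4)(\chi-1)^4\big).$$
So $T=0$ makes $\lambda$ a rational function of $\chi$. Its critical values are $0,\infty,-\xi_0^{\pm1}$, where $\xi_0=7+4\sqrt3$. It maps $(-2+\sqrt3,1)$ increasingly onto $(-\xi_0,\infty)$.

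The inverse branch with $\chi(0)=0$ therefore extends to $\mathbb C\setminus(-\infty,-\xi_0]$ and preserves the upper half-plane. Since $\chi(+\infty)=1$, its Nevanlinna representation is
$$\chi(\lambda)=\int\frac{\lambda}{\lambda+\xi}\,d\mu(\xi),$$
with $\mu$ a probability measure on $[\xi_0,\infty)$. We call the corresponding root $v$ the *principal root*.

The function $\lambda$ maps the part of the $q$-disc above the semicircles $|\tau\pm\frac14|=\frac14$ conformally onto $\mathbb C\setminus[1,\infty)$. Remove the slit $\lambda\le-\xi_0$ and call the resulting domain $\mathcal D$. On $\mathcal D$, put
$$Y=H^5\exp\int\log(\theta^4+16H/\xi)\,d\mu(\xi)=q^5+\cdots.\tag{13}$$
The identities above give $DY/Y=P+v$. The essential point is that $Y$ is a geometric mean of series with nonnegative coefficients.

### 6.2. Asymptotics near the positive axis

For $0\le q<1$, the principal root is simple and has strictly the largest real part. To see this, let $\chi=i\omega$ with $\omega>0$. If $\omega\ge1/4$, then $|\lambda|>1$. If $\omega<1/4$, then
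$$\arg\lambda=\tfrac\pi2+4\arctan\tfrac\omega5-\arctan\tfrac\omega4+4\arctan\omega\in(0,\pi).$$
So no root $\chi$ crosses the imaginary axis for $0<\lambda<1$, and only the principal one has positive real part.

The vector $\mathbf f=(\partial^jf/k^j)_{0\le j\le4}$ satisfies $12D\mathbf f=k(P+\mathsf C+o(1))\mathbf f$, where $\mathsf C$ is the companion matrix of $T$. Fix $q_0<1$, and consider the rays from 0 in a thin convex neighbourhood of $[0,q_0]$. Along them, the principal eigenline attracts the projectivized flow at rate at least $ck$, while it moves at speed $O(1)$. A quadratic Lyapunov function depending smoothly on $q$ thus gives arbitrarily small neighbourhoods of this line that are invariant for large $k$. At $q=0$, the direction of $\mathbf f$ tends to $(4^j)_j$, which is the principal eigenline. Hence, uniformly near $[0,q_0]$,
$$f/q^\nu\ne0,\qquad \partial^jf/(k^jf)\to v^j.\tag{14}$$

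On the principal branch, $z=(224-\frac{32}{625})q+\cdots$. So $Y_0,Y_2,\dots,Y_{12}$ have orders $0,0,1,2,3,3,5$. They are positive on $(0,1)$, since by (12) $\zeta$ is never $0$ or $\infty$ there.

For even $b\le12$, the weight $b$ part of $\mathbb C[Q,R,v]/(T)$ has dimension $1+\operatorname{ord}Y_b$. It has a basis of products of $Q,R,Y_2,\dots,Y_b$ with orders $0,1,\dots,\operatorname{ord}Y_b$. By (14), the linear conditions for a modular operator of order at most 4 to send $f$ to $X_{w+b,4}$ are therefore nondegenerate in the limit. Thus
$$X_{w+b,4}=\mathcal L_{b,k}f,\tag{15}$$
where $\mathcal L_{b,k}$, written in terms of $\partial/k$, tends to a positive multiple of $Y_b$ modulo $T$.

In particular, $f_{k+12}/f_k$ tends to the normalized $Y_{12}$. Since $12Df_k/(kf_k)\to DY/Y$, Cesàro averaging identifies this limit with $Y$. Writing $\nu'=\operatorname{ord}g$, we obtain
$$g=q^{\nu'}e^{k\psi_k},\qquad \psi_k\to\psi:=\tfrac1{12}\log(Y/q^5)\quad\text{uniformly near }[0,q_0].\tag{16}$$

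### 6.3. Global bounds

Let $m(\tau)^{12}$ be the largest modulus of the normalized $Y_{12}$ over the five roots of $T$. Then $m(\gamma\tau)=|c\tau+d|\,m(\tau)$ and $m\asymp N:=\max(|Q|^{1/4},|R|^{1/6})$. Put $m_\infty=m(i\infty)$ and $h(\tau)=\max_\gamma\Im\gamma\tau$.

By (15), $\mathbf f_{k+12}=\mathsf A_k\mathbf f_k$, where $\mathsf A_k$ has modular entries and tends to the matrix of multiplication by the normalized $Y_{12}$. After scaling by $N$, the parameters $(Q,R)$ range over a compact set. The spectral radius formula therefore applies uniformly to the products of these matrices.

Start the recursion at weight 12. A quasimodular form of weight $b$ that vanishes at $\infty$ is $O(N^b/h)$, by its transformation law. Hence, uniformly in $\tau$,
$$|g(\tau)|\le e^{o(k)}\,m(\tau)^{w+a}/h(\tau).\tag{17}$$

**Lemma 3.** *Let $m^*=|Y|^{1/12}$ on $\mathcal D$ and $m^*=m$ elsewhere. Then $m^*$ is continuous, and $|g|\le e^{o(k)}(m^*)^k$ locally uniformly on $0<|q|<1$. Moreover $m^*(q)<m^*(|q|)$ whenever $q\ne|q|$.*

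*Proof.* We first show that the principal $\zeta$ is a root of (12) of largest modulus on $\partial\mathcal D$. On each circle $|\zeta|=\text{const}$, the modulus $|J(\zeta)|$ strictly decreases with $|\arg\zeta|$. So two roots of equal modulus are equal or conjugate.

- At $\lambda=1$ we have $v^2=Q$, and $J$ has a pole of order 4. So $\zeta$ has a simple pole there. For $\lambda>1$ we have $J>0$, and hence $\zeta<-27/32$. This root is the largest, because $|J(-r)|$ increases for $r>27/32$.
- At $\lambda=-\xi_0$ we have $v=Q=0$ and $\zeta=-27/32$. The other root there is $-1/16$. Along the slit, $J<0$ and all roots are simple, so the conjugate pair issuing from $-27/32$ remains the largest.

At the two boundary cusps of $\mathcal D$ we have $v^2/Q\to1$, so $|Y|/m^{12}\to1$. Thus $m^*$ is continuous. By (17), the maximum principle applied to $f/Y^M$ on $\mathcal D$ gives the bound for $f$. Cauchy's estimates and (15) give it for $g$.

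On $\overline{\mathcal D}$, the strict inequality follows from (13). It remains to treat points $\tau$ below the semicircles, where $t=\Im\tau<1/4$.

By (12), $c_0^{1/4}|\zeta|\le|J|^{1/4}+14.5$ for every root. So on the standard fundamental domain,
$$(m/m_\infty)^3\le|Q|^{3/4}+14.5|\Delta|^{1/4}\le1+19e^{-\pi h/2}.$$
For arbitrary $\tau$ this gives
$$\big(t\,m(\tau)/m_\infty\big)^3\le(1+19e^{-\pi h/2})(ht)^{3/2}.\tag{18}$$
On the axis, $\zeta(it)>1$ for $t\le1/4$, since $J(4i)$ exceeds the value of (12) at $\zeta=1$. There $c_0^{1/4}\zeta\ge J^{1/4}-14.5$, so
$$\big(t\,m^*(it)/m_\infty\big)^3\ge1-14.5e^{-\pi/(2t)}>0.97.\tag{19}$$

If $h(\tau)$ is attained by a matrix with lower left entry at least 2, then $ht\le1/4$ and (18) is below $0.74$. Otherwise, taking $|\Re\tau|\le1/2$, we have $-1/\tau=x'+ih$ with $|x'|\ge2$. Then $ht\le h^2/(h^2+4)$, and (18) is at most
$$\frac{1+4.2/h^2}{1+6/h^2}\le1-\frac{1.8}{t^{-2}+6}.$$
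This is less than the bound in (19). ∎

Suppose now that Theorem B fails. Then for some $a$ there is a sequence $k\to\infty$, $n\ge\nu'$, with $[q^n]g\le0$. We may assume that $n/k$ converges in $[5/12,\infty]$.

### 6.4. The case of bounded $n/k$

By (13), $\psi'(0)>0$ and $D\psi\to\infty$ as $q\to1$. Also $D^2\psi>0$ on $(0,1)$, because it is a positive combination of variances.

If $n-\nu'=l$ is constant along a subsequence, then (16) gives $[q^n]g\sim(k\psi'(0))^l/l!>0$.

Otherwise $n-\nu'\to\infty$. Choose $\rho$ with $kD\psi_k(\rho)=n-\nu'$. Then $\rho$ stays away from 1, and $\sigma^2:=kD^2\psi_k(\rho)\asymp k\rho\to\infty$. Taylor's formula and Lemma 3 give
$$|g(\rho e^{i\vartheta})|\le g(\rho)e^{-c\sigma^2\vartheta^2}\qquad(|\vartheta|\le\pi).$$
If $\rho\to0$, Taylor's formula at $q=0$ alone gives this bound. For fixed $\xi$,
$$g(\rho e^{i\xi/\sigma})e^{-in\xi/\sigma}/g(\rho)\to e^{-\xi^2/2}.$$
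Dominated convergence in Cauchy's formula yields $[q^n]g\sim g(\rho)\rho^{-n}/(\sigma\sqrt{2\pi})>0$, a contradiction.

### 6.5. The case $n/k\to\infty$

Put $s=-1/\tau$, $\kappa=k+a$, $\varphi=f|_kS$ and $\varphi_g=\mathcal L_{a,k}\varphi$. Then $g(\tau)=s^\kappa\varphi_g(s)$.

**Expansion of $\varphi$.** Write
$$\varphi(s)=\sum_l\varpi^lg_l(s)s^{4-l}=\sum_{j\ge0}p_j(s)e^{2\pi ijs}.$$
By Lemma 1, $p_0$ is a cubic. Passing from $k$ to $k+12$ applies to $p_0$ a polynomial in $D/k$ with convergent coefficients, whose constant term tends to $m_\infty^{12}$. Therefore
$$p_0=C_k\Big(s^3+\sum_{l=1}^3O(\log^lk)\,s^{3-l}\Big),\qquad |C_k|=m_\infty^ke^{o(k)}.$$

Since $\Theta_4\varphi=0$, the $p_j$ satisfy (1) with the index $j$ replaced by $j+D$. Put $\|p\|=\sum_l|D^lp(s)|$. For $1\le j\le\nu/2$ we get
$$\|p_j\|\le C(k/j)^4\sum_{d\ge1} d^6\|p_{j-d}\|,$$
and hence $\|p_j\|\le(Ck)^{4j}\|p_0\|/j!^4$ by induction.

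By (17) and interpolation from $\varphi(s),\dots,\varphi(s+4)$, we have $|g_l|\le C^k$ on $\Im s=1$. Cauchy's estimates then bound the terms with $j>\nu/2$. So for $\Im s$ above a fixed constant, and with $Z=Cke^{-\pi\Im s/2}$,
$$\varphi=p_0+O\Big(|C_k|(|s|+\log k)^4\big(Z^4e^Z+e^{-k\Im s}\big)\Big),\qquad |f(s)|\le|C_k|e^{-k\Im s}.\tag{20}$$
No $Y_a$ vanishes at $(Q,R,v)=(1,1,-1)$. It follows that, for a constant $c_a\ne0$,
$$\varphi_g(s)\sim c_aC_ks^3\qquad(\Im s\ge k^{1/3}/4,\ \ |\Re s|\le\Im s).\tag{21}$$

**Intermediate heights.** Let $y\to\infty$ with $y\le2k^{1/3}$. Put $\Lambda=ke^{-\pi y/2}+\log k$, so that $\Lambda y^2=o(k)$. By (20), $|\varphi|\le|C_k|e^{C\Lambda}$ on $|s-iy|\le4$.

By Lemma 1 and a comparison of leading terms, the Wronskian of $f(s),\varphi(s),\dots,\varphi(s+3)$ is a fixed nonzero multiple of $\nu^4C_k^4\Delta^\nu$. By (16), $|D^jf/\Delta^\nu|\le e^{C\Lambda}$ at $iy$ for $j\le4$. Hence some $D^j\varphi(iy)$ with $j\le4$ has modulus at least $|C_k|e^{-C\Lambda}$. So $|\varphi|\ge|C_k|e^{-C\Lambda}$ somewhere in $|s-iy|\le1/8$.

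By Lemma 2, $\varphi-s^4f$ has no zero in $|s-iy|<1/2$, and $s^4f$ is negligible by (20). Harnack's inequality now gives $\log|\varphi/C_k|=O(\Lambda)$ on $|s-iy|\le1/3$. On a smaller disc, $D^j\varphi/\varphi=O(\Lambda^j)=o(k^j)$ for $1\le j\le4$, and so $\varphi_g/\varphi\to c_a$. Thus
$$\log|\varphi_g/C_k|,\quad(\log\varphi_g)',\quad(\log\varphi_g)''\quad\text{are }O(\Lambda)\text{ on }|s-iy|\le1/8.\tag{22}$$

Together, (16), (21) and (22) exclude zeros of $g(it)$ along every sequence of values of $t$. Hence for large $k$ we have $g(it)>0$ for all $t>0$.

**The saddle point.** We choose $t=1/y$ below. The coefficient $[q^n]g$ has the sign of
$$\int_{-1/2}^{1/2}G(x)\,dx,\qquad G(x)=\frac{g(x+it)}{g(it)}e^{-2\pi inx}.$$
Put $y^*=2\pi n/k$. Passing to a subsequence leaves two cases.

*Suppose that $y^*\le k^{1/3}$.* By (22), $(Dg/g)(i/y)\sim ky/(2\pi)$. So we can choose $y\in[y^*/2,2y^*]$ with $(Dg/g)(it)=n$. For $|x|\le t^2/8$, (22) gives
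$$G(x)=\exp\big(-(1+o(1))kx^2/(2t^2)\big).$$
Since $kt^2\to\infty$, this range contributes $(1+o(1))\,t\sqrt{2\pi/k}$. For $t^2/8\le|x|\le t$ we have $\Im s\ge y/2$, and (20) and (22) give
$$|G|\le(1+x^2/t^2)^{-k/2}\exp\big(Cke^{-\pi y/4}+C\log k\big)\le e^{-ck^{1/3}}.$$
This is negligible.

*Suppose that $y^*>k^{1/3}$.* Take $y=2\pi n/(\kappa+3)$. By (21), for $|x|\le t$,
$$G(x)=(1+o(1))\,(1-ix/t)^{-\kappa-3}e^{-i(\kappa+3)x/t}.$$
By dominated convergence, this range again contributes $(1+o(1))\,t\sqrt{2\pi/k}$.

In both cases $g(it)=e^{o(k)}m_\infty^ky^{\kappa+3}$. For $t\le|x|\le1/2$ we have $h(x+it)\le y/2$. Since $y\to\infty$, (17) and (18) give
$$|G(x)|\le e^{o(k)}(3/4)^k\,t^2h(x+it)^2.$$
Finally, $\int_0^1h(x+it)^2dx=O(1/t)$, by the constant term of the Eisenstein series $\sum(\Im\gamma\tau)^2$. So this last range contributes $o(t/\sqrt k)$.

The integral is therefore positive. This contradiction proves Theorem B. ∎
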